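\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\reachflat}{\textsc{ReachFlat}(\mathrm{OCT})}

\title{Reachability for Flat Counter Machines with Octagonal Loops:
  A Short Proof by Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Bozga, Iosif and
Kone\v{c}n\'{y}: reachability is NP-complete for flat counter machines
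whose loops are labeled by octagonal constraints. A pumping argument
shows that the bounds defining the nonempty powers $R^n$ of an
octagonal relation are concave in $n$ along certain arithmetic
progressions. Together with the classical bound on minimal solutions
of linear Diophantine systems, this yields a reachability witness of
polynomial size. The proof requires no normal form for paths, no bound
on the prefix of the power sequence, and no formula for the transitive
closure.
\end{abstract}

\section{Introduction}

A counter machine is a finite automaton that manipulates integer
variables. Two counters already make reachability undecidable
\cite{Minsky67}, so exact verification methods must restrict the
model. One standard restriction is \emph{flatness}, which forbids
nested loops. The question then becomes which loop bodies can be
iterated at a reasonable cost.

We consider loops labeled by \emph{octagonal constraints}, which are
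conjunctions of inequalities $\pm x\pm y\leq c$ on the values of the
counters before and after a step. Transitions outside loops may carry
any quantifier-free Presburger formula. The number of counters is part
of the input and constants are written in binary. Bozga, Iosif and
Kone\v{c}n\'{y} \cite{BIK} proved that reachability for these machines
is NP-complete. Our purpose is to give a simpler proof of their
theorem.

For an octagonal relation $R$, membership in $R^n$ can be tested in
polynomial time by repeated squaring. The difficulty is therefore to
show that exponentially many iterations of each loop are enough. The
earlier proofs do so by describing all the powers of $R$ exactly. We
start instead from a given run and shorten it, in three steps.
\begin{enumerate}
\item A nonempty power $R^n$ is defined by minimal path weights $d_n$
  in a graph made of $n$ identical layers. Let $L=(2N)!$, where $N$ is
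  the number of counters. By deleting some segments of a path we can
  remove $L$ layers, and by duplicating \emph{the same segments} we can
  add $L$ layers. Hence $d_{n-L}+d_{n+L}\leq 2d_n$, once $n$ exceeds
  an explicit threshold.
\item A concave integer sequence $f(0),\ldots,f(k)$ has a simple lower
  bound which is exact at $k$, obtained by dividing $f(k)-f(0)$ by $k$
  with remainder. This turns the run into a solution of a linear
  system of polynomial size, all of whose smaller solutions also
  describe runs.
\item Below any solution of a linear system there is one of polynomial
  size.
\end{enumerate}
Since iteration counts only decrease, all the powers that we meet are
nonempty. We never have to find out when $R^n$ becomes empty, whether
through a negative cycle or through a parity conflict.

\subsection{Related Work}

Comon and Jurski \cite{CJ98} showed that transitive closures of
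difference bounds relations, whose atoms have the form $x-y\leq c$,
are Presburger definable. We use their representation of $R^n$ by a
layered graph. Their result was reproved with weighted automata in
\cite{BIL09} and extended to octagons in \cite{BGI09}.

The NP upper bound of \cite{BIK} rests on exponential bounds for the
prefix and the period of the sequence of matrices that represent the
powers of $R$. These bounds are obtained by saturating the relation,
analyzing the critical cycles of an exponentially large zigzag
automaton, and estimating the transient of a tropical matrix.
Relations with an empty power need separate arguments. From that proof
we keep the setting and the use of repeated squaring.

The simplest earlier proof that we know is due to Kone\v{c}n\'{y}
\cite{Konecny}. He computes closed forms for one-directional relations
from path schemes, reduces difference bounds relations to these by
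balancing the relation and normalizing its paths, and then lifts the
result to octagons. The one-directional case amounts to one-way unary
tropical automata, for which \cite{Almagor26} gives a recent efficient
normal form. Our argument uses neither that case nor the reduction to
it. Its only operation on paths is Lemma~\ref{lem:pump}, which applies
to arbitrary paths and never compares weights. On the other hand,
\cite{Konecny} constructs an existential Presburger formula for the
transitive closure in deterministic polynomial time. This goes beyond
NP-completeness and is not reproved here.

Several of our tools are borrowed. Lemma~\ref{lem:pump} is a weighted
form of the $n\to n+n!$ technique for two-way machines on unary inputs
\cite{SHL65,Geffert91}. The encoding of octagons by signed variables
follows Min\'{e} \cite{Mine06}. Lemmas~\ref{lem:squaring}
and~\ref{lem:paths} are known facts about octagons (see
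\cite{JMSY94,BHZ08,BGI09,BIK}) whose short proofs we include; for the
second we use the rounding idea of Hochbaum, Megiddo, Naor and Tamir
\cite{HMNT93}. Guessing a control path and bounding its loop counts by
integer programming is a standard approach to flat machines, used for
instance in \cite{DDS12}. What we have not found in earlier work is
the concavity of the bounds and its use to shorten runs.

\section{Preliminaries}

Let $\x=\{x_1,\ldots,x_N\}$, with $N\geq1$, be a set of integer
variables and let $\x'$ be a primed copy. A formula of
\emph{quantifier-free Presburger arithmetic} (QFPA) is a boolean
combination of atoms $t\leq0$ and $t\equiv0\pmod c$, where $t$ is an
affine term with integer coefficients and $c\geq1$. The \emph{size}
$|\cdot|$ of an object is the length of its binary encoding, including
its list of variables.

A formula $\phi(\x,\x')$ defines a relation $R$ between valuations
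$\nu,\nu'\in\zed^\x$. We write $R^n$ for its $n$-fold composition,
$R^0$ being the identity. If $R^n\neq\emptyset$, then
$R^m\neq\emptyset$ for all $m\leq n$. A \emph{path} in a weighted
directed graph may repeat vertices and may have length zero. It is
\emph{elementary} if it repeats no vertex, and $w(\pi)$ denotes the
total weight of a path $\pi$.

A \emph{linear system} is a finite conjunction of inequalities
$t\leq0$ in integer unknowns; an equation counts as two inequalities.
For integer vectors we write $\tilde s\sqsubseteq s$ if each
coordinate $\tilde s_i$ lies between $0$ and $s_i$, inclusive. The
upper bound uses only one external result.

\begin{theorem}[Pottier \cite{Pottier91}]\label{thm:pottier}
Let $A\in\zed^{p\times m}$ and $\alpha=\max_i\sum_j|A_{ij}|$. The
coordinates of every $\sqsubseteq$-minimal nonzero solution
$\z\in\nat^m$ of $A\z=0$ are at most $(1+\alpha)^p$.
\end{theorem}

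\begin{corollary}\label{cor:small}
For every solution $s$ of a linear system $S$, there is a solution
$\tilde s\sqsubseteq s$ of size polynomial in $|S|$.
\end{corollary}
\begin{proof}
After changing the signs of some unknowns, we may assume $s\geq0$.
Add a slack unknown to each inequality and multiply all constant terms
by a new unknown $z_0$. Then $s$ extends to a nonnegative solution,
with $z_0=1$, of a homogeneous system of equations. Write it as a sum
of minimal nonzero solutions and apply Theorem~\ref{thm:pottier} to
the summand that has $z_0=1$.
\end{proof}

\section{Flat Counter Machines with Octagonal Loops}

A \emph{counter machine} $M$ consists of counters $\x$, a finite set
of locations, among which are $\ell_{\mathrm{init}}$ and
$\ell_{\mathrm{fin}}$, and finitely many rules
$\ell\xrightarrow{\psi}\ell'$ labeled by QFPA formulae $\psi(\x,\x')$.
Such a rule allows a step from $(\ell,\nu)$ to $(\ell',\nu')$ when
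$(\nu,\nu')\models\psi$. A \emph{run} is a sequence of consecutive
steps from $\ell_{\mathrm{init}}$ to $\ell_{\mathrm{fin}}$, starting
with any valuation. The machine is \emph{flat} if no location lies on
two different elementary cycles of rules.

\begin{definition}
A \emph{signed variable} is a variable $x$ or its opposite $-x$. An
\emph{octagonal constraint} is a finite conjunction of atoms $u\leq c$
and $u-v\leq c$, where $u,v$ are signed variables and $c\in\zed$. The
problem $\reachflat$ asks whether a given flat machine, in which every
rule on a cycle is labeled by an octagonal constraint, has a run.
\end{definition}

We need two descriptions of the powers of an octagonal relation. The
first serves to check a run and the second to shorten it.

\subsection{Computing Powers}

\begin{lemma}\label{lem:squaring}
Given octagonal constraints for relations $R_1,\ldots,R_m$ and a
number $n\geq0$ in binary, an octagonal constraint for
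$(R_1\circ\cdots\circ R_m)^n$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Keep constraints simplified, by replacing $2u\leq c$ with
$u\leq\lfloor c/2\rfloor$ and retaining only the least constant for
each left-hand side. An atom that depends on a variable $y$ then reads
$t\leq y$ or $y\leq t'$, where each of $t,t'$ is an integer plus at
most one other signed variable. These terms take integer values, so
$\exists y$ is eliminated exactly by replacing those atoms with all
the inequalities $t\leq t'$. The result is octagonal, and the largest
absolute value of a constant at most doubles. A composition thus takes
$N$ eliminations on $O(N^2)$ atoms and lengthens the largest constant
by at most $N$ bits. With repeated squaring, $O(m+\log(n+1))$
compositions suffice.
\end{proof}

\subsection{Powers and Minimal Paths}\label{sec:graphs}

Let the octagonal constraint $\phi(\x,\x')$ define $R$. Rewrite each
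atom $u\leq c$ as $u-(-u)\leq2c$, and accompany each atom $u-v\leq c$
by the equivalent atom $(-v)-(-u)\leq c$. Let $W$ be the largest
absolute value of a constant, or $1$ if that is larger, and put
$D=2N$.

\begin{definition}
For integers $s<t$, the \emph{unfolding} $\G[s,t]$ has, on each
\emph{level} $i=s,\ldots,t$, the $D$ vertices
$\pm x_1^{(i)},\ldots,\pm x_N^{(i)}$. It has an edge $u\to v$ of weight
$c$ for each atom $u-v\leq c$ of
$\bigwedge_{s\leq i<t}\phi(\x^{(i)},\x^{(i+1)})$. For $n\geq1$ we put
$\G_n=\G[0,n]$.
\end{definition}

An edge changes the level by at most one, and \emph{shifting} all
levels by $h$ maps $\G[s,t]$ onto $\G[s+h,t+h]$. The vertices of
$\G_n$ on levels $0$ and $n$ are \emph{extremal}. We name them by the
signed variables of $\x$ and $\x'$ respectively, so that their names
do not depend on $n$. Let $d_n(u,v)$ be the infimum of the weights of
the paths from $u$ to $v$ in $\G_n$, which is $\infty$ if there is no
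such path.

\begin{lemma}\label{lem:paths}
If $n\geq1$ and $R^n\neq\emptyset$, then each $d_n(u,v)$ is either
$\infty$ or an integer of absolute value at most $DW(n+1)$, and $R^n$
is defined by
\begin{equation}\label{eq:paths}
\bigwedge_{u,v\text{ extremal}} u-v\leq d_n(u,v)\enspace.
\end{equation}
\end{lemma}
\begin{proof}
Call a real function $z$ on the vertices \emph{feasible} if
$z(u)-z(v)\leq c$ for every edge $u\to v$ of weight $c$, and
\emph{odd} if $z(-u)=-z(u)$ for every $u$. The elements of $R^n$ are
the restrictions to the extremal vertices of the odd feasible integer
functions. Fix one such function $z$. Summing inequalities along paths
shows that \eqref{eq:paths} holds on $R^n$ and that no cycle has
negative weight. Minimal weights are therefore attained by elementary
paths, which gives the bound.

Conversely, let $\mu$ be an odd integer function on the extremal
vertices that satisfies \eqref{eq:paths}. For a large integer $K$, put
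\[
y(u)=\min\Big(z(u)+K,\ \min_{v\text{ extremal}}
\big(d_n(u,v)+\mu(v)\big)\Big),
\qquad h(u)=\frac{y(u)-y(-u)}{2}\enspace.
\]
The integer function $y$ is feasible by the triangle inequality, and
it extends $\mu$ by \eqref{eq:paths}. Since edges come in pairs
$u\to v$ and $-v\to-u$ of equal weight, $h$ is feasible too. It is
odd, takes values in $\frac12\zed$, and extends $\mu$.

Round each non-integer value $h(u)$ towards $z(u)$, obtaining an odd
integer function $g$ that extends $\mu$. Consider an edge $u\to v$ of
weight $c$. If $h(u)$ was rounded up and $h(v)$ down, then
$g(u)-g(v)\leq z(u)-z(v)\leq c$. Otherwise the integer $g(u)-g(v)$ is
at most $c+\frac12$, hence at most $c$. So $g$ is feasible.
\end{proof}

\section{An NP Algorithm for Reachability}

\begin{theorem}[Bozga, Iosif and Kone\v{c}n\'{y} \cite{BIK}]
\label{thm:main}
$\reachflat$ is NP-complete.
\end{theorem}

We first derive the theorem from a statement about a single loop,
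which is proved in Section~\ref{sec:concavity}.

\begin{proposition}\label{prop:loop}
Let the octagonal constraint $\phi$ define $R$, and let
$(\nu,\nu')\in R^n$. There is a linear system $S(\theta,\x,\x',\y)$,
with a solution $s=(n,\nu,\nu',\eta)$, such that:
\begin{enumerate}
\item $|S|$ is bounded by a fixed polynomial in $|\phi|$, regardless
  of $n$, $\nu$ and $\nu'$;
\item every solution
  $(\tilde n,\tilde\nu,\tilde\nu',\tilde\eta)\sqsubseteq s$ of $S$
  satisfies $(\tilde\nu,\tilde\nu')\in R^{\tilde n}$.
\end{enumerate}
\end{proposition}

The system $S$ may depend on $n$. It is used only to show that a small
witness exists, and Algorithm~\ref{alg:np} never constructs it.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\State guess rules $\ell_{\mathrm{init}}=\ell_0\xrightarrow{\psi_1}
  \ell_1\cdots\xrightarrow{\psi_m}\ell_m=\ell_{\mathrm{fin}}$ through
  distinct locations
\For{$i=0,\ldots,m$}
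  \State guess $n_i\in\nat$ and $\nu_i,\nu_i'\in\zed^\x$ of size
    polynomial in $|M|$
  \State let $R_i$ be the relation of one turn of the cycle at
    $\ell_i$ (the identity if there is none)
  \State check that $(\nu_i,\nu_i')\in R_i^{n_i}$ and, if $i>0$, that
    $(\nu_{i-1}',\nu_i)\models\psi_i$
\EndFor
\State accept if all checks succeed
\end{algorithmic}
\caption{Nondeterministic reachability test for a flat machine $M$}
\label{alg:np}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For hardness, replace the $i$-th variable of a propositional formula
by the atom $x_i\leq0$, and let the result label a single rule from
$\ell_{\mathrm{init}}$ to a different location $\ell_{\mathrm{fin}}$.

Algorithm~\ref{alg:np} takes polynomial time by
Lemma~\ref{lem:squaring}. Call a \emph{witness} any choice of its
guesses, of whatever size, that passes the checks. A witness clearly
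gives a run. Conversely, a run gives a witness as follows. Starting
with $i=0$, follow the run from $\ell_i$ to its last visit to
$\ell_i$, and let the next rule, if there is one, lead to
$\ell_{i+1}$. Every rule on the closed path from $\ell_i$ to $\ell_i$
lies on an elementary cycle. By flatness, at most one such rule leaves
each location, so this closed path consists of $n_i\geq0$ turns of the
cycle at $\ell_i$.

It remains to make a given witness small. Introduce unknowns
$\theta_i,\x_i,\x_i'$ for its values $n_i,\nu_i,\nu_i'$. Each $R_i$
has an octagonal constraint of polynomial size, by
Lemma~\ref{lem:squaring}. Take the conjunction of the systems that
Proposition~\ref{prop:loop} provides for
$(\nu_i,\nu_i')\in R_i^{n_i}$, with disjoint auxiliary unknowns. Then
fix the truth value that each atom of $\psi_i(\x_{i-1}',\x_i)$ has in
the witness. For an atom $t\leq0$, add whichever of $t\leq0$ and
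$t\geq1$ holds. For an atom $t\equiv0\pmod c$, add $t=cz+\rho$, where
$z$ is a new unknown and $\rho\in\{0,\ldots,c-1\}$ is the residue of
$t$ in the witness.

The resulting system has size polynomial in $|M|$. The witness,
together with the vectors $\eta$ from Proposition~\ref{prop:loop} and
the quotients $z$, is a solution $s$. Every solution
$\tilde s\sqsubseteq s$ again gives a witness, and by
Corollary~\ref{cor:small} one of them has polynomial size.
\end{proof}

\section{The Concavity of Octagonal Powers}\label{sec:concavity}

We now prove Proposition~\ref{prop:loop}. Keep the notation of
Section~\ref{sec:graphs} and put
\[
L=D!,\qquad a=L,\qquad b=a+D^2L,\qquad B=b+L\enspace.
\]
These numbers have $O(D\log D)$ bits. For $n\geq B$, the levels from
$a$ to $b$ form a window in $\G_n$, with a margin of at least $L$
levels on each side. We stretch or shrink a path wherever it crosses
this window (Fig.~\ref{fig:window}), and the margins keep the result
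inside the unfolding.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=0.55]
\fill[black!10] (2,0) rectangle (6,4);
\foreach \px/\lab in {0/0,2/a,6/b,9/n} {
  \draw[dashed] (\px,0) -- (\px,4);
  \node[below] at (\px,0) {$\lab$};
}
\node[left] at (0,3.7) {$u$};
\node[left] at (0,0.3) {$v$};
\draw (0,3.7) -- (3.5,3.4) -- (1,3.1) -- (2,2.9);
\draw[very thick,->] (2,2.9) -- (5,2.7) -- (3.5,2.4) -- (6,2.2);
\draw (6,2.2) -- (8.5,2) -- (4.8,1.6) -- (7,1.3) -- (6,1.1);
\draw[very thick,->] (6,1.1) -- (2,0.6);
\draw[->] (2,0.6) -- (0,0.3);
\end{tikzpicture}
\caption{A path with two crossings (thick), two low pieces and one
  high piece.}
\label{fig:window}
\end{figure}

\subsection{Pumping Paths}

\begin{lemma}\label{lem:pump}
Let $n\geq B$ and let $\pi$ be a path in $\G_n$ from $u$ to $v$, both
extremal. There is an integer $\delta$ such that, for every integer
$j\geq-1$, the graph $\G_{n+jL}$ has a path from $u$ to $v$ of weight
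$w(\pi)+j\delta$.
\end{lemma}
\begin{proof}
A \emph{crossing} is a subpath of $\pi$ with one end on level $a$, the
other on level $b$, and all other vertices strictly in between.
Crossings do not overlap. Removing their edges leaves pieces, possibly
of length zero, that contain no crossing. Each piece is therefore of
one of two kinds. A \emph{low} piece stays strictly below $b$, so it
lies in $\G[0,b]$ and has its ends on levels $0$ or $a$. A \emph{high}
piece stays strictly above $a$, so it lies in $\G[a,n]$ and has its
ends on levels $b$ or $n$. Keep the low pieces in place and shift the
high pieces by $jL$. Since $b\leq n-L$ and $a=L$, they all lie in
$\G_{n+jL}$.

To reconnect the pieces, we must move the upper end of each crossing
$\gamma$ by $jL$ while fixing its lower end. Suppose that $\gamma$
goes from $a$ to $b$; otherwise, argue with all edges reversed. Mark
the first visit of $\gamma$ to each level. The marks occur along
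$\gamma$ in increasing order of level. Divide $[a,b]$ into $DL$
intervals of length $D$. Each interval carries $D+1$ marks, two of
which are copies of the same signed variable, on levels that differ by
some $p\in\{1,\ldots,D\}$. Call the subpath between these two marks a
\emph{segment of rise $p$}. We obtain $DL$ segments that do not
overlap, and at least $L$ of them have the same rise $p$. As $p$
divides $L$, we can select exactly $L/p$ of these.

Replace each selected segment by $j+1$ consecutive copies of itself.
Shift each copy, and each remaining part of $\gamma$, so that it
starts where the preceding part ends, the first one starting at the
lower end of $\gamma$. This is possible because a segment begins and
ends with the same signed variable. The upper end moves by
$(L/p)\cdot jp=jL$. Every new edge is an edge of $\gamma$ shifted by
an amount between $0$ and $jL$. Since $\gamma$ lies in
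$\G[a,b]\subseteq\G[L,n-L]$, the new path lies in $\G_{n+jL}$.

The weight of $\pi$ has changed by $j\delta$, where $\delta$ is the
total weight of the selected segments of all crossings.
\end{proof}

A finite sequence of integers $f(0),\ldots,f(k)$ is \emph{concave} if
its increments $f(t+1)-f(t)$ are nonincreasing.

\begin{corollary}\label{cor:concave}
Let $r\geq B$ and $R^{r+kL}\neq\emptyset$. For extremal $u,v$, the
sequence $f(t)=d_{r+tL}(u,v)$, $0\leq t\leq k$, is either constantly
$\infty$, or finite and concave.
\end{corollary}
\begin{proof}
No term is $-\infty$, by Lemma~\ref{lem:paths}. If $f(t)$ is finite,
apply Lemma~\ref{lem:pump} with $j=\pm1$ to a path of weight $f(t)$.
The neighboring terms satisfy $f(t\pm1)\leq f(t)\pm\delta$. Hence all
terms are finite, and $f(t-1)+f(t+1)\leq2f(t)$ for $0<t<k$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

Concavity does not tell us where the slope of $f$ changes. The next
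lemma lets us do without this information.

\begin{lemma}\label{lem:division}
Let $f(0),\ldots,f(k)$ be a concave integer sequence, and let
$f(k)=f(0)+qk+e$ with $q,e\in\zed$. Then, for $0\leq t\leq k$,
\[
f(t)\geq f(0)+qt+\min(t,e)\enspace.
\]
\end{lemma}
\begin{proof}
The integer sequence $g(t)=f(t)-f(0)-qt$ is concave, with $g(0)=0$ and
$g(k)=e$. If its first $t$ increments are all positive, then
$g(t)\geq t$. Otherwise no later increment is positive, and
$g(t)\geq g(k)=e$.
\end{proof}

We take $q$ and $e$ to be a quotient and a remainder. The quotient is
small and becomes a coefficient of the linear system. The remainder
need not be bounded, because it becomes the value of an unknown.

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
If $n<B+L$, let $S$ consist of $\theta=n$ and the constraint for $R^n$
given by Lemma~\ref{lem:squaring}.

Otherwise write $n=r+kL$, with $B\leq r<B+L$ and $k\geq1$. For each
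extremal pair $u,v$ with $d_n(u,v)<\infty$, the sequence
$f_{uv}(t)=d_{r+tL}(u,v)$, $0\leq t\leq k$, is finite and concave by
Corollary~\ref{cor:concave}. For the other pairs it is constantly
$\infty$ and imposes no constraint. Divide with remainder:
\[
f_{uv}(k)-f_{uv}(0)=q_{uv}k+e_{uv},\qquad 0\leq e_{uv}<k\enspace.
\]
With auxiliary unknowns $\kappa$ and $\epsilon_{uv}$, let $S$ be
\[
\theta=r+L\kappa\ \wedge
\bigwedge_{d_n(u,v)<\infty}
\big(u-v\leq f_{uv}(0)+q_{uv}\kappa+\epsilon_{uv}
\ \wedge\ \epsilon_{uv}\leq\kappa\big)\enspace.
\]
By Lemma~\ref{lem:paths}, the values $n,\nu,\nu'$, together with
$\kappa=k$ and $\epsilon_{uv}=e_{uv}$, form a solution $s$. The same
lemma gives $|f_{uv}(t)|\leq DW(r+tL+1)$, whence
\[
|f_{uv}(0)|\leq DW(r+1),\qquad |q_{uv}|\leq DW(2r+L+2)\enspace.
\]
So $S$ has $O(N^2)$ inequalities, with coefficients of polynomial
size. This proves the first point.

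In any solution $\tilde s\sqsubseteq s$ we have $0\leq\kappa\leq k$
and $\epsilon_{uv}\leq\min(\kappa,e_{uv})$. Lemma~\ref{lem:division}
then gives $u-v\leq f_{uv}(\kappa)=d_{\tilde n}(u,v)$, where
$\tilde n=r+L\kappa$. Since $1\leq\tilde n\leq n$, the power
$R^{\tilde n}$ is nonempty, and Lemma~\ref{lem:paths} yields
$(\tilde\nu,\tilde\nu')\in R^{\tilde n}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
Let $R$ be defined by
$y\leq x\wedge x'\leq x+1\wedge x'\leq y+C\wedge y'=y$, for a large
constant $C$. Then $d_n(x',x)=\min(n,C)$. If $0\leq C-r<k$, the
division gives $q=0$ and $e=C-r$, so this pair contributes
$x'-x\leq r+\epsilon$ and $\epsilon\leq\kappa$ to $S$. These two
inequalities do not mention the point $C$ at which the slope changes.
The bound $\epsilon\leq C-r$ comes from the order $\sqsubseteq$.
\hfill$\blacksquare$
\end{example}

\section*{Conclusions}

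Membership of $\reachflat$ in NP follows from the inequality
$d_{n-L}+d_{n+L}\leq2d_n$, a division with remainder, and the bound on
minimal solutions of linear systems. The exponential bounds of
\cite{BIK} on the prefix and the period of an octagonal relation play
no role in the argument. As they are of independent interest,
Appendix~\ref{app:periodic} shows that they too follow from
Lemma~\ref{lem:pump}.

\appendix
\section{Bounds on the Prefix and the Period}\label{app:periodic}

This appendix is not used in the proof of Theorem~\ref{thm:main}. Call
an integer \emph{small} if its size is bounded by a fixed polynomial
in $|\phi|$.

In \cite{BIK}, the power $R^n$ is represented by its tightly closed
matrix $\sigma_n$, whose entries are all $-\infty$ if $R^n$ is empty.
We use two facts from \cite[Theorems 2 and 3]{BHZ08}. First, an
octagonal constraint, viewed as a graph as in
Section~\ref{sec:graphs}, has no integer solution if and only if it
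has a negative cycle, or paths $\pi$ from some $u$ to $-u$ and $\pi'$
from $-u$ to $u$ with
$\lfloor w(\pi)/2\rfloor+\lfloor w(\pi')/2\rfloor<0$. Such an
obstruction can be chosen with elementary cycle or paths. Second, the
tight closure of a satisfiable constraint \eqref{eq:paths} is
\begin{equation}\label{eq:tight}
\sigma_n(u,v)=\min\Big(d_n(u,v),\
\Big\lfloor\frac{d_n(u,-u)}{2}\Big\rfloor+
\Big\lfloor\frac{d_n(-v,v)}{2}\Big\rfloor\Big)\enspace.
\end{equation}

\begin{lemma}\label{lem:affine}
There is a small $n_1$ such that, for every $r\geq n_1$ and all
extremal $u,v$, the function $t\mapsto d_{r+tL}(u,v)$ is affine or
constantly $\infty$ on $\{t\geq0\mid R^{r+tL}\neq\emptyset\}$.
\end{lemma}
\begin{proof}
Let $2B\leq r<2B+L$ and $n=r+kL$, with $k\geq1$ and
$R^n\neq\emptyset$, and suppose that $f(t)=d_{r+tL}(u,v)$ is finite.
Put $X=(D+1)DW(r+1)$. It suffices to show that $f$ is affine on
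$[2X,k]$.

Take an elementary path $\pi$ of weight $f(k)$ from $u$ to $v$ in
$\G_n$, and let $\delta$ be the number constructed for it in
Lemma~\ref{lem:pump}. This construction depends only on the crossings
of $\pi$. Since $f(k-1)\leq f(k)-\delta$, concavity shows that every
increment of $f$ is at least $\delta$.

Cut $\pi$ at its visits to level $b$, into at most $D+1$ subpaths.
Those that have a vertex above $b$ lie in $\G[b,n]$ and have their
ends on levels $b$ or $n$. Since $r-b\geq B$, we can apply
Lemma~\ref{lem:pump} with $j=-1$ to each of them $k$ times, within
this shifted unfolding. This gives paths in $\G[b,r]$ with the
corresponding ends, which we make elementary by deleting cycles.
Together with the other subpaths, they form a path from $u$ to $v$ in
$\G_r$ that has the same crossings as $\pi$ and weight at most $X$.
Pumping it with $j=k$ gives $f(k)\leq X+k\delta$. Therefore
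\[
\sum_{t=0}^{k-1}\big(f(t+1)-f(t)-\delta\big)\leq X-f(0)\leq2X\enspace.
\]
The summands are nonincreasing natural numbers, so they vanish for
$t\geq2X$.
\end{proof}

\begin{theorem}[\cite{BIK}]
There is a small $n_0$ such that, for every $r\geq n_0$, each entry of
$\sigma_{r+2Lt}$ is an affine function of $t\geq0$ or an infinite
constant. Thus $\{\sigma_n\}_{n=0}^\infty$ is periodic, with prefix
and period $2^{|\phi|^{O(1)}}$.
\end{theorem}
\begin{proof}
Consider the progressions $r+2Lt$ with $n_1\leq r<n_1+2L$. As long as
the powers are nonempty, the finite values $d_{r+2Lt}(u,v)$ are affine
in $t$ with even slopes, by Lemma~\ref{lem:affine}. Their coefficients
are small, by the bound of Lemma~\ref{lem:paths} at $t=0,1$.

Suppose that no power is empty. Each argument of the minimum in
\eqref{eq:tight} is then $\infty$ or affine in $t$ with small integer
coefficients. From a small $t$ on, the same argument always attains
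the minimum, which proves the claim.

Otherwise, let $n$ be the largest exponent with $R^n\neq\emptyset$. It
suffices to show that $n$ is small, so assume $n=r+2Lk$ with $k\geq1$.
For $0\leq t\leq k$, composing \eqref{eq:paths} with $\phi$ gives an
octagonal constraint on $3N$ variables that is satisfiable if and only
if $R^{r+2Lt+1}\neq\emptyset$. Its graph is independent of $t$ except
for the weights, which are affine with small coefficients and even
slopes. An elementary obstruction at $t=k$ is thus expressed by an
inequality $\alpha+\beta t<0$, with small integers $\alpha,\beta$.
This inequality holds at $k$ and fails at $k-1$, because
$R^{n-2L+1}\neq\emptyset$. Hence $\beta\leq-1$ and $k\leq\alpha+1$.
\end{proof}

\end{document}
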